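\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
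\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Zhu's characterization problem for\\ higher codimensional $\alpha$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018, Zhu showed that the codimension $k$ $\alpha$-invariant of a K-semistable Fano $n$-fold is at least $k/(n+1)$, and posed a question aimed at characterizing projective space by equality. We answer his question in the negative and determine all K\"ahler--Einstein manifolds for which equality holds: they are the projective spaces and the quadric of dimension $2k-1$. Among K-semistable manifolds, we prove that equality does characterize projective space once $n\ge 200k^2\log k$. The main new estimate uses the normalized volume of a valuation to control how much a vector field can lower it.
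\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the equality case of a lower bound for log canonical thresholds of anticanonical linear systems. The invariants involved, $\alpha^{(1)}\le\dots\le\alpha^{(n)}$, are indexed by the codimension of the base locus, and the first is Tian's $\alpha$-invariant \cite{Tian87}. At both ends of this sequence, equality is known to characterize projective space. We show that in the middle it does not, and we find all the K\"ahler--Einstein exceptions.

\subsection{Zhu's characterization problem}

Let $X$ be a complex $\QQ$-Fano variety of dimension $n$, that is, a projective klt variety with $-K_X$ ample. Fix $1\le k\le n$. For $mK_X$ Cartier, a \emph{complete intersection of level $m$} is a tuple $s=(s_1,\dots,s_k)$ of sections of $-mK_X$ whose common zero locus has codimension $k$. Let $\lct(s)$ be the log canonical threshold of the ideal they generate. Zhu \cite{Zhu} introduced
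\begin{equation}\label{alphaEq}
\alpha^{(k)}(X):=\inf\big\{m\lct(s)\,:\, s \text{ is a complete intersection of level } m\big\},
\end{equation}
and proved that if $X$ is K-semistable then
\begin{equation}\label{ZhuEq}
\alpha^{(k)}(X)\ge\frac{k}{n+1}.
\end{equation}
For $k=1$ this is due to Fujita--Odaka \cite{FO}, and Jiang showed that $\PP^n$ is then the only manifold for which equality holds \cite{Jiang}.

For a K-semistable Fano manifold $X$, consider the following statements:
\begin{enumerate}
\item[(a)] $X\cong\PP^n$;
\item[(b)] $\alpha^{(k)}(X)=k/(n+1)$;
\item[(c)] $(-K_X)^k\equiv\ell Z$ for an integral $(n-k)$-cycle $Z$ and a rational number $\ell\ge(n+1)^k$.
\end{enumerate}
Zhu proved that (a) implies (b), that (b) implies (c) provided the infimum in \eqref{alphaEq} is attained, and that (c) implies (a) provided $k$ divides $n$ \cite[Theorem B]{Zhu}. He posed the first question below as a route to the second \cite[Question 2.8]{Zhu}.

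\begin{problem}\label{ZhuProb}
Let $X$ be a K-semistable Fano manifold and let $k$ be arbitrary. Does {\rm(c)} imply {\rm(a)}? Does {\rm(b)} imply {\rm(a)}?
\end{problem}

\subsection{A Birkar type realization problem}

A second problem comes from the attainment hypothesis. Birkar proved that $\alpha^{(1)}(X)$ is realized by a divisor whenever it is at most $1$ \cite[Theorem 1.7]{Birkar}. The analogue in higher codimension was left open in \cite[Remark 1.2]{Zhu}. The case relevant to Problem \ref{ZhuProb} is the following.

\begin{problem}\label{RealizeProb}
Let $X$ be K-semistable with $\alpha^{(k)}(X)=k/(n+1)$. Is the infimum in \eqref{alphaEq} attained?
\end{problem}

\subsection{Results}

Call a $\QQ$-Fano variety \emph{$k$-minimal} if it is K-semistable and equality holds in \eqref{ZhuEq}. We begin by settling Problem \ref{RealizeProb}, allowing singularities.

\begin{proposition}\label{RealizeProp}
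If $X$ is a $k$-minimal $\QQ$-Fano variety, then the infimum in \eqref{alphaEq} is attained.
\end{proposition}

This leads to a complete description of the equality case in the presence of a K\"ahler--Einstein metric. Write $Q^n\subset\PP^{n+1}$ for the smooth quadric.

\begin{theorem}\label{MainThm}
Let $X$ be a K-polystable $\QQ$-Fano variety of dimension $n$.
\begin{enumerate}
\item[\rm(i)] $X$ is $k$-minimal if and only if it carries a $\CC^*$-action whose fixed locus is the disjoint union of two irreducible subvarieties, of dimensions $n-k$ and $k-1$.
\item[\rm(ii)] If $X$ is smooth, then it is $k$-minimal if and only if
\[
X\cong\PP^n,\qquad\text{or}\qquad n=2k-1\ \text{ and }\ X\cong Q^n.
\]
\end{enumerate}
In particular, for every $k\ge2$ both questions in Problem \ref{ZhuProb} have a negative answer.
\end{theorem}

K\"ahler--Einstein Fano manifolds are K-polystable \cite{Berman}, so (ii) applies to all of them. The counterexample itself is a short computation (Example \ref{QuadricExam}).

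For a strictly K-semistable manifold, the $\CC^*$-action lives only on a degeneration, which may be singular. A different method shows that the characterization of $\PP^n$ by (b) still holds, for each $k$, in all but finitely many dimensions.

\begin{theorem}\label{SecondThm}
Let $X$ be a $k$-minimal Fano manifold of dimension $n=qk+r$, where $0\le r<k$. If
\begin{equation}\label{RangeEq}
q\ge17\,r\log(n+1),
\end{equation}
then $X\cong\PP^n$. This applies whenever $k$ divides $n$, and whenever $n\ge200k^2\log k$.
\end{theorem}

The quadrics show that some restriction on $(n,k)$ is necessary. We do not determine whether there are strictly K-semistable $k$-minimal manifolds outside the range \eqref{RangeEq}.

The proofs go as follows. The constant $k/(n+1)$ is the value of a linear function at the barycenter of a simplex. Equality in \eqref{ZhuEq} forces two nested Okounkov bodies to coincide (Proposition \ref{BarycenterProp}), and this makes a degeneration of $X$ an equivariant finite cover of $\PP^n$ (Lemma \ref{FiniteLem}). Theorem \ref{MainThm} follows, with the help of a theorem of Li--Tolman. Theorem \ref{SecondThm} needs three more ingredients. The first is an estimate, with a constant independent of the dimension, for the action of vector fields on a valuation of small normalized volume (Proposition \ref{DerivationProp}). The second transfers such a valuation to the normal bundle of its center, where a rearrangement inequality shows that it is the order of vanishing (Proposition \ref{NormalProp}). The third is a formal linearization that produces an $(n+1)$-st root of $-K_X$ (Proposition \ref{RootProp}).

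\bigskip\noindent
{\bf Relation to earlier works.}
The implication from (b) to (a) was known for $k=1$ \cite{Jiang}, for $k=n$, and, assuming attainment, for $k$ dividing $n$ \cite{Zhu}. We know of no earlier result on it when $k$ does not divide $n$. The inequality in Proposition \ref{BarycenterProp}, the irreducibility of a complete intersection attaining the bound, and the argument of \S\ref{DivisibleSec} for $k\mid n$ are due to Zhu. We reprove them in the form we need. Recent work on small values of $\alpha$ \cite{LiuZhu,Wu} and on the valuations computing it \cite{KimLee} concerns $k=1$.

Proposition \ref{LimitProp} adapts the generic limit method of Blum and Blum--Jonsson \cite{Blum,BJ}. Passing from a valuation to a degeneration relies on Liu--Xu--Zhuang \cite{LXZ} and Blum--Xu \cite{BX}. The topology of manifolds with an action as in Theorem \ref{MainThm}(i) was determined by Li--Tolman \cite{LT}, and the odd quadrics already appear as the exceptional case there. H.~Li noted the consequence for K\"ahler manifolds \cite[\S1]{HLi}.

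\bigskip\noindent
{\bf Organization.}
Section \ref{SetupSec} fixes notation and states the results we quote. Proposition \ref{RealizeProp} is proved in \S\ref{RealizeSec} and Theorem \ref{MainThm} in \S\ref{DegenerationSec}. Section \ref{DivisibleSec} treats $k\mid n$ and records what that argument gives for other $n$. Theorem \ref{SecondThm} is proved in \S\ref{EstimateSec}--\S\ref{RootSec}, and \S\ref{ExamplesSec} contains examples.

\section{Valuative set-up}\label{SetupSec}

\subsection{Global invariants}

Valuations on $X$ are real, non-trivial, and of finite log discrepancy $A(v)$. A divisorial valuation is a positive multiple of $\ord_E$, for $E$ a prime divisor over $X$. Let $b\in\NN$ be sufficiently divisible, so that $L:=-bK_X$ is very ample, and set
\[
R=\bigoplus_{m\ge0}R_m:=\bigoplus_{m\ge0}H^0(X,mL),\qquad
F^t_m:=\{f\in R_m\,:\,v(f)\ge mbt\}.
\]
Following \cite[\S2--3]{BJ}, let $\phi_v(t):=\limsup_m\dim F^t_m/\dim R_m$ and
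\[
S(v):=\int_0^\infty\phi_v(t)\,dt,\qquad
T(v):=\sup_{m\ge1,\ 0\ne f\in R_m}\frac{v(f)}{mb}=\sup\{t\,:\,\phi_v(t)>0\}.
\]
These do not depend on $b$. For $t<T(v)$, the series $F^t_\bullet$ contains an ample series \cite[Lemma 1.6]{BC}. Hence its Okounkov body, for any admissible flag on a smooth birational model of $X$, has volume $\phi_v(t)L^n/n!$ \cite[Theorem 2.13]{LM}.

For a complete intersection $s$ put $v(s):=\min_iv(s_i)$, and define
\[
\eta(v):=\sup\{v(s)/m\,:\,s\text{ is a complete intersection of level }m\}\le T(v).
\]
By the valuative formula for log canonical thresholds,
\begin{equation}\label{alphaValEq}
\alpha^{(k)}(X)=\inf_v\frac{A(v)}{\eta(v)},
\end{equation}
and it suffices to use divisorial $v$. Raising all the $s_i$ to the same power changes neither $v(s)/m$ nor $m\lct(s)$.

\subsection{K-stability}

We use the following results.
\begin{enumerate}
\item[(K1)] $X$ is K-semistable if and only if $A(v)\ge S(v)$ for all $v$ \cite{Fuj19,Li17,BJ}.
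\item[(K2)] If $X$ is K-semistable and $A(v)=S(v)$, then $\gr_vR$ is finitely generated \cite[Theorem 1.1]{LXZ}.
\item[(K3)] If in addition $v=\ord_E$, then $v$ induces a special test configuration with vanishing Futaki invariant \cite[Theorem 4.1]{BX}. Thus $X_0:=\Proj\gr_vR$ is a $\QQ$-Fano variety, and $X_0\cong X$ if $X$ is K-polystable.
\item[(K4)] A K-semistable Fano manifold satisfies $(-K_X)^n\le(n+1)^n$, with equality only for $\PP^n$ \cite{Fuj18}.
\end{enumerate}

\subsection{Local volumes}

Let $\cO$ be the local ring of a smooth variety along a subvariety of codimension $d$. By de Fernex--Ein--Musta\c t\u a \cite[\S1]{dFEM}, every proper ideal $\fa\subset\cO$ of finite colength satisfies
\begin{equation}\label{dFEMEq}
d!\,\length(\cO/\fa)\ge\big(d/\lct(\fa)\big)^d.
\end{equation}
For a divisorial valuation $v$ centered at the maximal ideal, let $\fa_\lambda=\fa_\lambda(v):=\{f:v(f)\ge\lambda\}$ and
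\[
\vol(v):=\lim_{\lambda\to\infty}\frac{d!\,\length(\cO/\fa_\lambda)}{\lambda^d},\qquad
\nu(v):=\Big(\frac{A(v)}{d}\Big)^d\vol(v).
\]
Thus $\nu(v)$ is the normalized volume divided by $d^d$. Since $\lct(\fa_\lambda)\le A(v)/\lambda$, \eqref{dFEMEq} gives $\nu(v)\ge1$.

\section{Realizing the minimal value}\label{RealizeSec}

\subsection{Complete intersections and the barycenter of a simplex}

Let $p(t)$ be the proportion of the simplex $\{u\in\RR_+^{n+1}:\sum u_i=1\}$ on which $u_1+\dots+u_k\ge t$. Evaluating this linear function at the barycenter gives
\begin{equation}\label{BarycenterEq}
\int_0^1p(t)\,dt=\frac k{n+1}.
\end{equation}

\begin{proposition}\label{BarycenterProp}
Every valuation satisfies $S(v)\ge\frac k{n+1}\eta(v)$. If equality holds, then $T(v)=\eta(v)$. If moreover $\eta(v)$ is attained by a complete intersection $s$, then
\begin{equation}\label{DominationEq}
w(f)\ge\frac{w(s)}{v(s)}\,v(f)
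\end{equation}
for every divisorial valuation $w$ and every non-zero homogeneous $f\in R$.
\end{proposition}

\begin{proof}
Since $S(v)>0$, we may assume $\eta(v)>0$. Let $s$ be a complete intersection with $\tau:=v(s)>0$. After taking powers and enlarging $b$, its level is $b$. General sections $y_0,\dots,y_{n-k}\in R_1$ have no common zero on $\{s=0\}$, so $R$ is a finite module of rank $L^n$ over the polynomial ring $\CC[y,s]$. It therefore contains a free graded submodule of that rank.

For $t\in(0,1)$ consider the graded linear series
\[
W^t_m:=H^0\big(X,\cO_X(mL)\otimes(s)^{\lceil mt\rceil}\big)\subset F_m^{t\tau/b}.
\]
Counting, in the free submodule, the monomials of degree at least $mt$ in $s$ gives
\begin{equation}\label{CountEq}
\phi_v(t\tau/b)\ge\liminf_m\frac{\dim W^t_m}{\dim R_m}\ge p(t).
\end{equation}
Integrating and taking the supremum over $s$ yields $\int_0^{\eta(v)}\phi_v\ge\frac k{n+1}\eta(v)$. This proves the first two assertions.

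Now suppose that equality holds and $\tau/b=\eta(v)$. Then \eqref{CountEq} is an equality for almost every $t\in(0,1)$. Fix such a $t$. We may assume $w=\ord_D$, with $D$ a prime divisor on a smooth model, and we form Okounkov bodies using a flag that starts with $D$. The body of $W^t_\bullet$ has volume at least $p(t)L^n/n!$. It is contained in the body of $F^{t\tau/b}_\bullet$, which has exactly this positive volume. So the two convex bodies coincide.

The first coordinate is at least $t\,w(s)$ on the former body. Hence $w(f)\ge mt\,w(s)$ whenever $f\in R_m$ and $v(f)\ge mt\tau$. Letting $t$ increase to $v(f)/(m\tau)$, which is at most $1$ because $T(v)=\eta(v)$, proves \eqref{DominationEq}.
\end{proof}

Note that (K1), \eqref{alphaValEq} and Proposition \ref{BarycenterProp} recover \eqref{ZhuEq}.

\subsection{A minimizing valuation}

\begin{proposition}\label{LimitProp}
On any $\QQ$-Fano variety, the infimum in \eqref{alphaValEq} is attained by some valuation.
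\end{proposition}

\begin{proof}
Put $\eta_*:=1/\alpha^{(k)}(X)$, $m_j:=(j+n)b$, and $\lambda_j:=\lfloor jb\eta_*\rfloor-2$. We only use indices $j$ large enough that $\lambda_j>0$.

\smallskip\noindent
{\it Step 1: bound the level.}
Let $v$ be divisorial with $A(v)=1$ and $\eta(v)>\eta_*-1/(jb)$. We claim that there is a complete intersection $s'$ of level $m_j$ with $v(s')\ge\lambda_j$.

Choose $s$, of some level $m$, with $v(s)/m>\eta_*-1/(jb)$, and let $\cJ$ be the multiplier ideal of $(s)^{jb/m}$. Then
\[
v(\cJ)\ge jb\,v(s)/m-A(v)\ge\lambda_j.
\]
As $X$ is klt, the zero locus of $\cJ$ lies in $\{s=0\}$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\cJ\otimes\cO_X((j+n)L)$ is globally generated. Any $k$ general sections of it form the desired $s'$.

\smallskip\noindent
{\it Step 2: choose all levels compatibly.}
Let $\Sigma_J$ be the set of tuples $(s^{(j)})_{j\le J}$ of complete intersections of levels $m_j$ for which some divisorial $v$ satisfies $A(v)=1$ and $v(s^{(j)})\ge\lambda_j$ for all $j\le J$. With $\Lambda:=\prod_{j\le J}\lambda_j$, this condition reads
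\[
\lct\Big(\sum_{j\le J}(s^{(j)})^{\Lambda/\lambda_j}\Big)\le\frac1\Lambda ,
\]
so $\Sigma_J$ is constructible. It is non-empty by Step 1, and $\Sigma_{J+1}$ projects into $\Sigma_J$. Over $\CC$, a decreasing sequence of non-empty constructible sets has non-empty intersection. Applying this to one coordinate at a time gives a sequence $(s^{(j)})_j$ whose truncations lie in $\Sigma_J$ for all $J$.

\smallskip\noindent
{\it Step 3: extract a valuation.}
Let $\fb_l$ be the sum of all finite products of ideals $\prod_j(s^{(j)})^{c_j}$ with $\sum_jc_j\lambda_j\ge l$. These form a graded sequence. By Noetherianity, each $\fb_l$ is a sum of finitely many such products, so Step 2 gives $\lct(\fb_l)\le1/l$. Thus $\lct(\fb_\bullet)\le1$.

This threshold is computed by a valuation $v$ \cite[Theorem A]{JM}, \cite[Theorem B.1]{Blum}. Normalize it so that $v(\fb_\bullet)=1$. Then $A(v)\le1$ and $v(s^{(j)})\ge\lambda_j$ for all $j$. Hence $\eta(v)\ge\lim\lambda_j/m_j=\eta_*$.
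\end{proof}

\begin{proof}[Proof of Proposition \ref{RealizeProp}]
Let $v$ be given by Proposition \ref{LimitProp}. By (K1) and Proposition \ref{BarycenterProp},
\[
A(v)\ge S(v)\ge\frac k{n+1}\eta(v)=A(v).
\]
So $T(v)=\eta(v)$, and $\gr_vR$ is finitely generated by (K2). Choose finitely many $f_i\in R_{d_i}$, $d_i>0$, whose initial forms generate it. Every $f\in R_m$ is then a linear combination of monomials in the $f_i$, each of value at least $v(f)$.

Call $f_i$ \emph{maximal} if $v(f_i)=d_ib\,T(v)$. Let $s$ be a complete intersection of level $m$ divisible by $b$, such that $v(s)/m$ exceeds $v(f_i)/(d_ib)$ for every non-maximal $f_i$. Each monomial occurring in a section of $s$ must involve a maximal generator. Hence the common zero locus of the maximal generators has codimension at least $k$.

Raise the maximal generators to a common degree and take $k$ general linear combinations. This gives a complete intersection $s'$, of some level $m'$, with $v(s')=m'\eta(v)$. Therefore $m'\lct(s')\le A(v)/\eta(v)=\alpha^{(k)}(X)$.
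\end{proof}

\section{A degeneration with two fixed components}\label{DegenerationSec}

\subsection{An equivariant finite cover of projective space}\label{CoverSubSec}

Let $X$ be $k$-minimal. The following notation is used through \S\ref{RootSec}. By Proposition \ref{RealizeProp}, some complete intersection $s$ attains \eqref{alphaEq}. Let $v=\ord_E$ compute $\lct(s)$, and let $Z$ be the center of $v$. Taking powers, we may assume that $s$ has level $b$. Put $\tau:=v(s)$. By (K1) and Proposition \ref{BarycenterProp},
\begin{equation}\label{tauEq}
A(v)=S(v)=\frac{k\tau}{(n+1)b},\qquad T(v)=\eta(v)=\frac\tau b,
\end{equation}
and \eqref{DominationEq} holds. In particular $v(s_i)=\tau$ for all $i$. Applying \eqref{DominationEq} with $w$ centered at a component of $\{s=0\}$ shows that every section vanishing on $Z$ vanishes on that component. So $\{s=0\}=Z$ as sets.

Write
\[
G=\bigoplus_{m,\lambda}G_{m,\lambda}:=\gr_vR,\qquad X_0:=\Proj G,
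\]
and let $\bar f\in G$ denote the initial form of $f$. The grading by $\lambda$ defines a $\CC^*$-action on $X_0$. By (K3), after enlarging $b$, the ring $G$ is the section ring of a very ample line bundle $L_0$ on the $\QQ$-Fano variety $X_0$. It is therefore normal, and it is Cohen--Macaulay by Kawamata--Viehweg vanishing. Fix general $y_0,\dots,y_{n-k}\in R_1$. They have no common zero on $Z$, and $v(y_i)=0$.

\begin{lemma}\label{FiniteLem}
The ring $G$ is a free module of rank $L^n$ over the polynomial ring $\CC[\bar y,\bar s]$. The fixed locus of $X_0$ is the disjoint union of $\{\bar s=0\}$ and $\{\bar y=0\}$. These sets are irreducible, of dimensions $n-k$ and $k-1$.
\end{lemma}

\begin{proof}
Let $f\in R_m$ with $v(f)=\lambda$, and let $f^d+c_1f^{d-1}+\dots+c_d=0$ be its minimal equation over $\CC[y,s]$. Consider the finite map $[y:s]:X\to\PP^n$, and let $w_0$ be the order of vanishing along $\{s=0\}\subset\PP^n$. Each extension $w$ of $w_0$ to $\CC(X)$ is divisorial, with $w(s)=1$ and $w(y_0)=0$. By \eqref{DominationEq}, $w(f)\ge\lambda/\tau$.

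Up to sign, the $c_i$ are the elementary symmetric functions of the conjugates of $f$. Hence $w_0(c_i)\ge i\lambda/\tau$, so every monomial of $c_i$ has $v$-value at least $i\lambda$. Passing to $G$ gives
\begin{equation}\label{IntegralEq}
\bar f^d+c_1'(\bar y,\bar s)\bar f^{d-1}+\dots+c_d'(\bar y,\bar s)=0,
\end{equation}
where $c_i'$ is the part of $c_i$ of degree exactly $i\lambda/\tau$ in $s$. Thus $G$ is finite over $\CC[\bar y,\bar s]$. It is Cohen--Macaulay and has the Hilbert function of $R$, so the first assertion follows.

By \eqref{IntegralEq}, $\bar f$ vanishes on $\{\bar s=0\}$ if $\lambda>0$, and on $\{\bar y=0\}$ if $\lambda<m\tau$. So these two sets are $\Proj\bigoplus_mG_{m,0}$ and $\Proj\bigoplus_mG_{m,m\tau}$, which are irreducible and pointwise fixed. They are also the preimages of the two fixed linear spaces under the equivariant finite map $[\bar y:\bar s]:X_0\to\PP^n$. This gives their dimensions and shows that there are no other fixed points.
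\end{proof}

\subsection{The K\"ahler--Einstein classification}

\begin{proof}[Proof of Theorem \ref{MainThm}]
(i) If $X$ is $k$-minimal and K-polystable, then $X\cong X_0$ by (K3), and Lemma \ref{FiniteLem} provides the action.

Conversely, suppose that an action is given. Reversing it if necessary, we linearize $L$ so that the weights on $R_1$ range from $0$ to some $\tau>0$, with the sections of weight $0$ generating $L$ on the fixed component of dimension $n-k$. The sections of weight $\tau$ then generate $L$ on the other component. Choose general $y_0,\dots,y_{n-k}$ of weight $0$ and general $s_1,\dots,s_k$ of weight $\tau$. Their common zero locus is closed, invariant, and free of fixed points, hence empty. So $s$ is a complete intersection, and $R$ is a finite bigraded $\CC[y,s]$-module.

Let $v$ be the valuation that assigns to a section its lowest weight. The limiting distribution of weights on $R$ is that of $\CC[y,s]$, so $bS(v)=k\tau/(n+1)$ by \eqref{BarycenterEq}. The difference $A(v)-S(v)$ is a multiple of the Futaki invariant of the action \cite{Fuj19}, which vanishes. Hence $b\lct(s)\le bA(v)/\tau=k/(n+1)$.

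(ii) Let $X$ be smooth and $k$-minimal. The action of $S^1\subset\CC^*$ given by (i) is Hamiltonian for an invariant K\"ahler form. Its fixed set has exactly two components, whose real dimensions add up to $2n-2$. Under these hypotheses, \cite[Theorem 1]{LT} shows that $H^2(X,\ZZ)$ is generated by a class $h$ such that either $c_1(X)=(n+1)h$, or $n\ge3$ is odd and $c_1(X)=nh$. By Kobayashi--Ochiai \cite{KO}, $X$ is $\PP^n$ or $Q^n$, respectively.

In the second case, the action comes from a one-parameter subgroup of $SO(n+2,\CC)$. Each weight space of non-zero weight is isotropic and gives a fixed component, and opposite weights have the same multiplicity. So the two fixed components have equal dimension, that is, $n=2k-1$.

Finally, $\PP^n$ and $Q^{2k-1}$ are $k$-minimal and satisfy (c), by Example \ref{QuadricExam}.
\end{proof}

\section{The case of $k$ dividing $n$}\label{DivisibleSec}

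From here through \S\ref{RootSec}, $X$ is a smooth $k$-minimal Fano variety. The cycle of the scheme $\{s=0\}$ is $\mult(s)Z$, where $\mult(s)$ is the multiplicity of the ideal $(s)\subset\cO_{X,Z}$. Define $\mu$ by $\mult(s)=\mu(n+1)^kb^k$, so that
\begin{equation}\label{muEq}
(-K_X)^k\equiv\mu(n+1)^kZ.
\end{equation}

\begin{lemma}\label{muLem}
If $n=qk+r$ with $0\le r<k$, then $1\le\nu(v)\le\mu\le(n+1)^{r/q}$. If $r=0$, then $X\cong\PP^n$.
\end{lemma}

\begin{proof}
Since $(s)^j\subset\fa_{j\tau}$ for all $j$, we have $\mult(s)\ge\tau^k\vol(v)$. By \eqref{tauEq}, this says $\mu\ge\nu(v)$. Next, \eqref{muEq} gives
\[
(-K_X)^n=\mu^q(n+1)^{qk}\,\big(Z^q\cdot(-K_X)^r\big).
\]
The last factor is positive, and it is an integer because $X$ is smooth. Both conclusions now follow from (K4).
\end{proof}

For $r>0$ this argument only shows that $\mu$ is close to $1$ when $n$ is large. We will show that $\mu$ cannot be close to $1$ unless it equals $1$, and then that $X\cong\PP^n$. The relevant constant is
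\[
\nu_0:=\frac2{e\log2}=1.0614\ldots
\]
Since the case $r=0$ is settled, we assume $2\le k<n$ in the next two sections.

\section{Estimating valuations of small normalized volume}\label{EstimateSec}

\subsection{Vector fields and normalized volume}

Let $I$ be the ideal of $Z$ and put $a:=v(I)$. By \emph{adapted coordinates} we mean \'etale coordinates $(z_1,\dots,z_{n-k},x_1,\dots,x_k)$ on an affine open set meeting $Z$, in which $I=(x_1,\dots,x_k)$. The next result is local. It holds for any prime divisor over a smooth variety whose center has codimension $k\ge2$. Its proof refines \eqref{dFEMEq} by singling out one direction, in the spirit of Demailly--Pham \cite{DP}.

\begin{proposition}\label{DerivationProp}
Suppose $\nu(v)<\nu_0$. Then, in any adapted coordinates and for all $f\in\CC(X)^*$,
\begin{equation}\label{DerivationEq}
v(\partial_{x_i}f)>v(f)-2a,\qquad v(\partial_{z_j}f)>v(f)-a.
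\end{equation}
If $\nu(v)=1$, then $v=\ord_Z$.
\end{proposition}

\begin{proof}
Write $A=A(v)$ and $\cO=\cO_{X,Z}$. We prove
\begin{equation}\label{OneDirectionEq}
\vol(v)\ge\frac1c\Big(\frac{k-1}{A-c}\Big)^{k-1}
\end{equation}
for two values of $c\in(0,A)$, and then compare them.

\smallskip\noindent
{\it Step 1: restrict to a hypersurface.}
Let $x$ be one of the $x_i$ with $v(x)=a$, and put $\bar\cO:=\cO/(x)$. Since $(\fa_\lambda:x)=\fa_{\lambda-a}$,
\[
\length(\cO/\fa_\lambda)=\sum_{j\ge0}\length(\bar\cO/\fa_{\lambda-ja}\bar\cO).
\]
Inversion of adjunction along $\{x=0\}$ gives $\lct(\fa_\lambda\bar\cO)\le(A-a)/\lambda$ for $\lambda>0$. Applying \eqref{dFEMEq} to each summand and letting $\lambda\to\infty$ proves \eqref{OneDirectionEq} for $c=a$.

\smallskip\noindent
{\it Step 2: project along a vector field.}
Let $K:=\CC(Z)$. The coordinates identify the completions of $X$ and of $Z\times\CC^k$ at the generic point of $Z$ with $K[[x_1,\dots,x_k]]$, compatibly with the partial derivatives. Divisorial valuations centered there correspond, and have the same log discrepancy and volume (cf.\ \cite[Proposition 5.13]{JM}). An inequality of the form $v(\partial f)\ge v(f)-c$ passes from polynomials to power series by continuity, and to quotients by the Leibniz rule. So in this step we may work on $Z\times\CC^k$.

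For non-zero rational functions $f_1,\dots,f_n$, the form $d\log f_1\wedge\dots\wedge d\log f_n$ has at most a simple pole along $E$. That is,
\begin{equation}\label{JacobianEq}
v\Big(\frac{\Jac(f_1,\dots,f_n)}{f_1\cdots f_n}\Big)\ge-A(v).
\end{equation}
Equality holds if the $f_i$ are \'etale coordinates near the generic point of $E$, one of them defining $E$.

Let $v'$ be the restriction of $v$ to $K(x')$, where $x':=(x_1,\dots,x_{k-1})$. It is a divisorial valuation on $Z\times\CC^{k-1}$ centered at $Z$. Put $\omega:=A-A(v')<A$. Choose $f_1,\dots,f_{n-1}\in K(x')$ giving equality in the analogue of \eqref{JacobianEq} for $v'$, and take $f_n=f$. Then \eqref{JacobianEq} becomes
\begin{equation}\label{omegaEq}
v(\partial_{x_k}f)\ge v(f)-\omega.
\end{equation}
Taking $f=x_k$ shows that $\omega>0$.

Suppose that $f\in K[x'][x_k]$ has leading term $g(x')x_k^j$ and that $v(f)\ge\lambda$. Applying \eqref{omegaEq} $j$ times gives $v'(g)\ge\lambda-j\omega$. Consequently
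\[
\dim_KK[x',x_k]/\fa_\lambda(v)\ge\sum_{j\ge0}\dim_KK[x']/\fa_{\lambda-j\omega}(v'),
\]
so $\vol(v)\ge\vol(v')/\omega$. As $\nu(v')\ge1$, this proves \eqref{OneDirectionEq} for $c=\omega$.

\smallskip\noindent
{\it Step 3: compare the two values.}
With $t:=kc/A$, inequality \eqref{OneDirectionEq} gives
\[
\nu(v)\ge\frac1t\Big(\frac{k-1}{k-t}\Big)^{k-1}\ge\frac{e^{t-1}}t.
\]
The function $e^{t-1}/t$ is strictly convex. Its minimum is $1$, at $t=1$, and it equals $\nu_0$ at $t=\log2$ and $t=2\log2$. So if $\nu(v)<\nu_0$, both $ka/A$ and $k\omega/A$ lie in $(\log2,2\log2)$, and $\omega<2a$. Reordering the $x_i$ gives the first half of \eqref{DerivationEq}.

If $\nu(v)=1$, then $\omega=a$ for every ordering. A non-zero $f\in\cO$ has an $x$-derivative of order $\ord_Zf$ that is a unit, so $v(f)\le a\ord_Zf$ by \eqref{omegaEq}. The reverse inequality is clear. Since $v$ has value group $\ZZ$, we get $v=\ord_Z$.

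\smallskip\noindent
{\it Step 4: treat the tangential directions.}
The $z_j$ restrict to algebraically independent functions on $E$. Complete them to \'etale coordinates near the generic point of $E$, one of which defines $E$. Let $D_j$ be the partial derivative with respect to $z_j$ in these new coordinates. It is regular near the generic point of $E$ and kills the equation of $E$, so $v(D_jf)\ge v(f)$ for all $f$. Now
\[
\partial_{z_j}=D_j-\sum_i(D_jx_i)\,\partial_{x_i},\qquad v(D_jx_i)\ge a,
\]
so the second half of \eqref{DerivationEq} follows from the first.
\end{proof}

\subsection{Passing to the normal bundle}

Let $Z^\circ$ be the smooth locus of $Z$ and let $N$ be its normal bundle. We now regard the $\fa_\lambda$ as ideal sheaves on $X$, and put $\cG^\lambda:=\fa_\lambda/\fa_{\lambda+1}$ for integers $\lambda\ge0$. These are coherent sheaves on $Z$.

\begin{lemma}\label{SectionsLem}
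The variety $Z$ is normal, and $G_{m,\lambda}=H^0(Z^\circ,\cG^\lambda\otimes L^m)$ for all $m,\lambda\ge0$.
\end{lemma}

\begin{proof}
Since $v(y_i)=0$, the coordinate ring of $\{\bar y_i\ne0\}\subset X_0$ is the associated graded ring of that of $\{y_i\ne0\}\subset X$. Hence
\[
U:=X_0\setminus\{\bar y=0\}=\Spec_Z\bigoplus_\lambda\cG^\lambda,
\]
and $L_0|_U$ is the pull-back of $L|_Z$. The variety $Z$ is the good quotient of the normal variety $U$ by $\CC^*$, so it is normal.

By Lemma \ref{FiniteLem}, the fibers of $U\to Z$ are finite over $\CC^k$, and $\dim\{\bar y=0\}=k-1\le n-2$. So the part of $U$ lying over $Z^\circ$ has complement of codimension at least two in $X_0$. Sections of $L_0^m$ extend across this complement.
\end{proof}

\begin{proposition}\label{NormalProp}
If $\nu(v)<\nu_0$, then $\mu=1$ and $v=\ord_Z$.
\end{proposition}

\begin{proof}
We show that
\begin{equation}\label{SordEq}
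S(\ord_Z)\ge k\mu^{1/k}.
\end{equation}
As $A(\ord_Z)=k$, (K1) then gives $\mu\le1$. By Lemma \ref{muLem}, $\mu=\nu(v)=1$, and Proposition \ref{DerivationProp} concludes the proof.

\smallskip\noindent
{\it Step 1: transfer $v$ to the normal bundle.}
Let $\cS:=\bigoplus_j\Sym^jN^*$. Adapted coordinates locally identify the $I$-adic completion of $\cO_X$ with the completion of $\cS$, inducing the identity on each $I^j/I^{j+1}$. Since $\fa_\lambda\supset I^\lambda$, the ideals $\fa_\lambda$ correspond to ideals $\cS^\lambda\subset\cS$, with isomorphisms
\begin{equation}\label{grSEq}
\cS^\lambda/\cS^{\lambda+1}\cong\cG^\lambda .
\end{equation}
We claim that neither the ideals nor the isomorphisms depend on the coordinates.

Two identifications differ by an automorphism $g$ of the completion with $g(z_j)-z_j\in I$ and $g(x_i)-x_i\in I^2$. Modulo any power of $I$, Taylor's formula reads
\[
g(f)=\sum_{\beta,\gamma}\frac{\partial_z^\beta\partial_x^\gamma f}{\beta!\,\gamma!}\,(g(z)-z)^\beta(g(x)-x)^\gamma .
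\]
If $f\in\fa_\lambda$, then by \eqref{DerivationEq} every term other than $f$ lies in $\fa_{\lambda+1}$. This proves the claim.

So the $\cS^\lambda$ and \eqref{grSEq} are defined on all of $Z^\circ$. Moreover $\bigcap_\lambda\cS^\lambda=0$, because \eqref{DerivationEq} implies $v\le2a\ord_Z$ on $\cO_{X,Z}$.

\smallskip\noindent
{\it Step 2: show that the modules of sections are free.}
Consider the $\CC[y]$-modules, graded by $m$,
\[
M_j:=\bigoplus_{m\ge0}H^0(Z^\circ,\Sym^jN^*\otimes L^m),\qquad M:=\bigoplus_jM_j.
\]
Taking leading terms along $Z$ embeds $\gr_{\ord_Z}R$ in $M$, preserving both $m$ and $j$. On the other hand, the $\cS^\lambda$ define a separated filtration of $M$ by submodules. By \eqref{grSEq} and Lemma \ref{SectionsLem}, its associated graded module embeds in $G$. Since $R$ and $G$ have the same dimension in each degree,
\[
\gr_{\ord_Z}R=M,\qquad\gr M=G.
\]

By Lemma \ref{FiniteLem}, $G$ is free over $\CC[y]$. Lifting a bihomogeneous basis shows that $M$ is a free graded $\CC[y]$-module. Hence so is each direct summand $M_j$. The map $[y]:Z\to\PP^{n-k}$ has degree $\deg Z:=L^{n-k}\cdot Z$, so $M_j$ has rank $\binom{j+k-1}{k-1}\deg Z$.

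\smallskip\noindent
{\it Step 3: rearrange.}
Choose a homogeneous basis of each $M_j$. List all these basis elements in order of increasing degree $d_1\le d_2\le\cdots$, and let $j(l)$ be the index of the summand containing the $l$-th one. Let $j_1\le j_2\le\cdots$ be the increasing rearrangement of the $j(l)$. The $d_l$ are also the degrees of a basis of $G$ over $\CC[y]$. So, by Lemma \ref{FiniteLem} and Step 2,
\[
\#\{l:d_l\le d\}\sim L^n\,\frac{d^k}{k!},\qquad\#\{l:j_l\le j\}\sim\deg Z\,\frac{j^k}{k!}.
\]
By \eqref{muEq} it follows that
\begin{equation}\label{RatioEq}
\lim_{l\to\infty}\frac{j_l}{d_l}=\Big(\frac{L^n}{\deg Z}\Big)^{1/k}=(n+1)b\,\mu^{1/k}.
\end{equation}

Let $h$ be the Hilbert function of $\CC[y]$. The weights $h(m-d_l)$ are non-increasing in $l$, so the rearrangement inequality gives
\[
bS(\ord_Z)=\lim_{m\to\infty}\frac{\sum_lj(l)\,h(m-d_l)}{m\dim R_m}\ge\limsup_{m\to\infty}\frac{\sum_lj_l\,h(m-d_l)}{m\dim R_m}.
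\]
Replace $j_l$ by $d_l$ in the last quotient. Up to $o(1)$, the result is $1/m$ times the average $s$-degree of a monomial of degree $m$ in $\CC[y,s]$, which is $k/(n+1)$. Finitely many values of $l$ do not affect the limit, so \eqref{RatioEq} yields \eqref{SordEq}.
\end{proof}

\section{Extracting a root of the anticanonical bundle}\label{RootSec}

\subsection{Formal linearization along the center}

The center $Z$ may be singular, so we only use its normal bundle over $Z^\circ$. Step 1 below is a variant of Fujiwara's theorem that a semiample vector bundle with torsion determinant becomes trivial on a finite \'etale cover \cite{Fujiwara}.

\begin{proposition}\label{RootProp}
If $v=\ord_Z$, then $X\cong\PP^n$.
\end{proposition}

\begin{proof}
Here $A(v)=k$, so $\tau=(n+1)b$ by \eqref{tauEq}. Also, $\cG^j=\Sym^jN^*$ on $Z^\circ$. Consider the subring $B=\bigoplus_mB_m\subset R$ given by $B_m:=\{f\in R_m:v(f)\ge m\tau\}$. Since $bT(v)=\tau$, Lemma \ref{SectionsLem} shows that taking leading terms is an isomorphism
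\begin{equation}\label{BEq}
B_m\cong H^0(Z^\circ,\Sym^{m\tau}N^*\otimes L^m).
\end{equation}
Let $C$ be the cone $\Spec R$ with its vertex removed. Let $Y\subset C$ be the preimage of $Z^\circ$. Its normal bundle is the pull-back of $N$, which we also denote by $N$. Put $V:=\CC^k$.

\smallskip\noindent
{\it Step 1: trivialize the normal bundle on a finite cover.}
Let $\Omega\subset(\Sym^\tau V^*)^k$ be the set of tuples of forms whose only common zero is the origin. It is the complement of the resultant hypersurface, so it is affine. Each tuple in $\Omega$ defines a finite map $V\to\CC^k$, so $GL(V)$ acts on $\Omega$ with finite stabilizers. Therefore all orbits are closed, and invariant functions separate them.

For $c\in Y$ and a frame $\varphi:V\to N_c$, the leading terms of $s$ give a tuple $\sigma(c,\varphi)$. It lies in $\Omega$, because $\{\bar s=0\}$ is the zero section of $U\to Z$ by the proof of Lemma \ref{FiniteLem}. Scaling $c$ multiplies $\sigma$ by a scalar, which does not change its orbit. So an invariant function on $\Omega$ induces a regular function on $Z^\circ$. That function is constant, as $Z$ is normal and projective. Hence $\sigma$ takes values in the orbit of a single tuple $\sigma_0$.

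The frames with $\sigma(c,\varphi)=\sigma_0$ form a torsor over $Y$ under the finite stabilizer of $\sigma_0$. Let $Y'$ be a connected component. It is an \'etale Galois cover of $Y$, with group $\Gamma\subset GL(V)$, on which $N$ becomes $Y'\times V$.

Let $\CC^*$ act on $Y'$ by $t(c,\varphi)=(t^\tau c,t^{-1}\varphi)$ and on $V$ by scalar multiplication. The product action covers the action of $t^\tau$ on $N$. We have:
\begin{equation}\label{WeightsEq}
\text{regular functions on $Y'$ of weight $0$ are constant, and those of weight $<0$ vanish.}
\end{equation}
Indeed, the symmetric functions of the $\Gamma$-translates of such a function are sections of non-positive powers of $L$ on $Z^\circ$.

By \eqref{WeightsEq}, the leading term of $f\in B_m$ is a $\Gamma$-invariant polynomial $f^0$ on $V$, of degree $m\tau$ and with constant coefficients. Conversely, a homogeneous $\Gamma$-invariant polynomial descends to a function on $N$, so its degree is a multiple of $\tau$, and it comes from $B$ by \eqref{BEq}. Thus $B\cong\CC[V]^\Gamma$. The inclusion $B\subset R$ defines a dominant morphism
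\[
\psi:\Spec R\to V/\Gamma,
\]
and $\psi^{-1}(0)$ is the cone over $Z$.

\smallskip\noindent
{\it Step 2: lift $\psi$ formally.}
The cover $Y'\to Y$ and its $\CC^*$-action extend uniquely to the formal neighborhood of $Y$ in $C$. Let $\cI$ be the ideal of $Y'$ there, so that $\cI^j/\cI^{j+1}=\cO_{Y'}\otimes\Sym^jV^*$. Choose homogeneous generators $f_i$ of $B$, including $s_1,\dots,s_k$, and put $\delta_i:=\deg f_i^0$.

We claim that for each $j\ge1$ there is a unique $x^{(j)}\in H^0(Y',\cI/\cI^{j+1})\otimes V$ that lifts the linear coordinates on $V$ and satisfies
\[
f_i\equiv f_i^0(x^{(j)})\pmod{\cI^{\delta_i+j}}\qquad\text{for all }i.
\]
For $j=1$ this is Step 1. Assume the claim for $j$. By uniqueness, $x^{(j)}$ has weight $1$. Lift it locally to $\tilde x$, of weight $1$, modulo $\cI^{j+2}$. The errors $f_i-f_i^0(\tilde x)$ form a function with values in $\bigoplus_i\Sym^{\delta_i+j}V^*$. Its coefficients have weight $-j$.

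Changing $\tilde x$ by $\xi$ changes the errors by $-\Phi(\xi)$, where
\[
\Phi=(df_i^0)_i:\Sym^{j+1}V^*\otimes V\longrightarrow\bigoplus_i\Sym^{\delta_i+j}V^*.
\]
This linear map is injective, because $\sigma_0$ has non-zero Jacobian determinant. So the errors define a global function on $Y'$ with values in the cokernel of $\Phi$. It has weight $-j$, and vanishes by \eqref{WeightsEq}. Each local lift can therefore be corrected in exactly one way, and the corrected lifts glue to $x^{(j+1)}$. This proves the claim.

In the limit we find that $\psi$ lifts to $V$ on the completion of $C$ at any point $c\in Y$.

\smallskip\noindent
{\it Step 3: lift $\psi$ globally.}
Let $C'$ be the normalization of an irreducible component of $C\times_{V/\Gamma}V$ that dominates $C$. Over the completion at $c\in Y$, the reduced fiber product is the union of the $\Gamma$-translates of the graph of the formal lift. So the finite map $C'\to C$ is \'etale over $Y$. It is also \'etale outside $\{f=0\}$, for any non-zero homogeneous $f\in B$ vanishing on the branch locus of $V\to V/\Gamma$.

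Suppose that $C'\to C$ is not \'etale. By purity of the branch locus, it is branched along a component of $\{f=0\}$. The closure $D\subset\Spec R$ of that component has dimension $n$ and contains the vertex, while $\dim\psi(D)\le k-1$. Thus $D\cap\psi^{-1}(0)$ has dimension at least $n-k+1$. Since $\psi^{-1}(0)$ is irreducible of this dimension, $D$ contains $Y$. This is a contradiction, so $C'\to C$ is \'etale.

Write $-K_X=\iota H$, with $\iota\in\NN$ and $H$ primitive in $\operatorname{Pic}X$. As $X$ is simply connected, the universal cover of $C$ is the punctured cone $\tilde C$ of $H$. Scaling by $u\in\CC^*$ on $\tilde C$ covers scaling by $u^{b\iota}$ on $C$. By the above, $\psi$ lifts to a holomorphic map $x:\tilde C\to V$.

Take a general point $\tilde c\in\tilde C$, so that $x(\tilde c)$ is non-zero and has trivial stabilizer in $\Gamma$. For $u$ near $1$, the vectors $x(u\tilde c)$ and $u^{b\iota/\tau}x(\tilde c)$ have the same image in $V/\Gamma$. By continuity they are equal. The first is a single-valued holomorphic function of $u\in\CC^*$, so $b\iota/\tau=\iota/(n+1)$ is an integer. Hence $\iota\ge n+1$, and $X\cong\PP^n$ by \cite{KO}.
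\end{proof}

\subsection{Proof of Theorem \ref{SecondThm}}

\begin{proof}
If $r=0$, apply Lemma \ref{muLem}. Otherwise $2\le k<n$, and Lemma \ref{muLem} and \eqref{RangeEq} give
\[
\nu(v)\le e^{1/17}=1.0605\ldots<\nu_0 .
\]
So $v=\ord_Z$ by Proposition \ref{NormalProp}, and $X\cong\PP^n$ by Proposition \ref{RootProp}.

It remains to check \eqref{RangeEq} when $k\ge2$ and $n\ge200k^2\log k$. The function $t/\log(t+1)$ is increasing, and $200k^2\log k+1\le k^{11}$. Hence $n/\log(n+1)\ge200k^2/11>17k^2$, and
\[
q>\frac nk-1>17k\log(n+1)-1\ge17\,r\log(n+1).\qedhere
\]
\end{proof}

\section{Examples}\label{ExamplesSec}

\begin{example}\label{QuadricExam}
Projective spaces and quadrics are homogeneous, hence K\"ahler--Einstein, so they satisfy \eqref{ZhuEq}. On $\PP^n$, a linear subspace of codimension $k$ shows that equality holds.

Now let $k\ge2$, $n=2k-1$, and
\[
Q^n=\{x_0^2=x_1y_1+\dots+x_ky_k\}\subset\PP^{2k}.
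\]
The sections $x_1,\dots,x_k$ cut out the linear space $Z=\{x_0=\dots=x_k=0\}$, which has codimension $k$, with multiplicity two. On the chart $y_1=1$ we can eliminate $x_1$, and their ideal becomes
\[
(x_0^2,x_2,\dots,x_k),\qquad\text{with threshold }\ \tfrac12+(k-1)=\tfrac n2 .
\]
Since $-K_{Q^n}=\cO(n)$, the tuple $(x_1^n,\dots,x_k^n)$ has level $1$ and threshold $1/2$. Hence
\[
\alpha^{(k)}(Q^{2k-1})=\frac12=\frac k{n+1}.
\]
Moreover $(-K_{Q^n})^k\equiv2n^kZ$, so $\mu=2\big(1-\frac1{2k}\big)^k\ge\frac98$. Thus (b) and (c) hold, while (a) fails. The smallest case is a line on the quadric threefold. Zhu used a similar tangent section to bound $\alpha^{(2)}(Q^2)$ by $3/4$ \cite[\S3]{Zhu}.

In this example $v$ is monomial with weights $(1,2,\dots,2)$, so $\partial_{x_2}$ lowers it by exactly $2a$. Also $\nu(v)=\mu$. The case $k=2$ shows that $\nu_0$ cannot be replaced by any number greater than $9/8$ in Propositions \ref{DerivationProp} and \ref{NormalProp}.
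\end{example}

\begin{example}
On $Q^4$ we have $(-K)^3\equiv128Z$, where $Z$ is a line, and $128>5^3$. By Theorem \ref{MainThm}, however, $\alpha^{(3)}(Q^4)>3/5$. So (c) does not imply (b) either, and no two of the statements (a), (b), (c) are equivalent in general.
\end{example}

\begin{example}
Let $X$ be a K-polystable toric $\QQ$-Fano variety with anticanonical polytope $P$. Every $\CC^*$-action on $X$ is conjugate to one given by a linear function on $P$. Its fixed components correspond to the maximal faces on which that function is constant. By Theorem \ref{MainThm}(i), $X$ is $k$-minimal exactly when $P$ is the convex hull of two faces of dimensions $n-k$ and $k-1$. In particular, if $P$ is a simplex then $X$ is $k$-minimal for every $k$. The cubic surface $\{x_0^3=x_1x_2x_3\}$, noted in \cite{Jiang} for $k=1$, is of this kind. So smoothness is needed in Theorems \ref{MainThm}(ii) and \ref{SecondThm}.
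\end{example}

\end{document}
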